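\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PX}{\mathcal{P}(X)}
\newcommand{\ls}{\operatorname{limsup}^{*}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nb}{\overline{\N}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title{Weak KAM Solutions for Kantorovich Operators of Unbounded Oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bowles and Ghoussoub attached additive eigenfunctions, or {\it weak KAM solutions}, to a linear transfer when it is continuous, or when the oscillation of its iterates stays bounded along a subsequence. We study existence when neither assumption is made. Every linear transfer with a finite Ma\~n\'e constant has upper semi-continuous solutions up to an arbitrarily small uniform error, and we characterize those having an exact solution at bounded distance from an upper semi-continuous function. With no growth hypothesis, exact solutions exist for all {\it open transfers}, for all {\it finite-valued transfers}, for a dense set of potentials over any {\it Markov operator}, and, if infinite values are allowed, for all {\it optimal transports with a lower semi-continuous cost}.

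We also show how far one can go. There is a Kantorovich operator on $C(X)$ for which no Borel solution is finite at even one point. Among transport costs, openness is necessary for a theorem that is stable under convolution. Finally, no Borel condition on the operator characterizes solvability.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the existence of additive eigenfunctions for Kantorovich operators. Let $X$ be a compact metric space and let $\PX$ be the set of its probability measures, with the weak$^*$ topology. We write $USC(X)$ for the upper semi-continuous functions $X\to[-\infty,+\infty)$, and call a function {\it proper} if it is not identically $-\infty$.

Following \cite{BG1,BG2}, a {\it backward linear transfer} is a convex lower semi-continuous functional $\T:\PX\times\PX\to\R\cup\{+\infty\}$ whose {\it Kantorovich operator}
\begin{equation}\label{op}
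Tf(x)=\sup_{\sigma\in\PX}\Big\{\int_X f\,d\sigma-\T(\delta_x,\sigma)\Big\}
\end{equation}
satisfies, for all $f\in C(X)$ and $\mu\in\PX$,
\begin{equation}\label{dual}
\int_X Tf\,d\mu=\sup_{\nu\in\PX}\Big\{\int_X f\,d\nu-\T(\mu,\nu)\Big\}.
\end{equation}
We use (\ref{op}) for any Borel function $f:X\to[-\infty,+\infty]$. The supremum is then taken over the {\it admissible} $\sigma$, those for which $\T(\delta_x,\sigma)$ and $\int f^-d\sigma$ are finite, and $\sup\emptyset=-\infty$. The {\it Ma\~n\'e constant} is $c=\min_\mu\T(\mu,\mu)$, and the minimizers are the {\it Mather measures}. With $\T_n$ denoting the $n$-fold inf-convolution of $\T$, the {\it oscillation} is
\[
K(n)=\inf_\mu\T_n(\mu,\mu)-\inf_{\mu,\nu}\T_n(\mu,\nu).
\]

\begin{defn}
A {\it generalized solution} is a Borel function $u:X\to[-\infty,+\infty]$, finite at some point, such that
\[
Tu+c=u\quad\hbox{on $X$.}
\]
It is a {\it weak KAM solution} if it is also bounded above and is an increasing limit of functions in $USC(X)$. A weak KAM solution is {\it regular} if $u^*\leq u+C$ for some constant $C$, where $u^*$ is the upper semi-continuous envelope of $u$.
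\end{defn}

Bowles and Ghoussoub obtain weak KAM solutions when $\T$ is continuous \cite[Theorem 1.7]{BG1}, when $\T$ is bounded \cite[Theorem 1.9]{BG1}, and more generally when $T0$ is bounded below and
\begin{equation}\label{osc}
\liminf_n K(n)<+\infty
\end{equation}
\cite[Theorem 1.8]{BG1}. The continuous case extends work of Fathi and of Bernard--Buffoni \cite{BB}. The theory is developed further in \cite{BG2}, and in a monograph announced in \cite{G}. To our knowledge, all existence theorems at this level of generality assume or imply a bound on the iterates. In the theory of Markov decision processes, the inequality $u\leq Tu+c$ is available under weak hypotheses \cite{FKZ}, while the equation is obtained under equicontinuity \cite{FL}.

We start with what is true for every transfer.

\begin{thm}\label{general}
Let $\T$ be a backward linear transfer with $c<+\infty$.
\begin{enumerate}
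\item For every $\eps>0$, there is a proper $u\in USC(X)$ such that $u\leq Tu+c\leq u+\eps$.
\item There is a regular weak KAM solution if and only if, for some proper $w\in USC(X)$ and some constant $C$,
\begin{equation}\label{crit}
w-C\leq T^nw+nc\leq w+C\quad\hbox{for all $n$.}
\end{equation}
If $w\in USC(X)$ is bounded on the support of a Mather measure, then the right-hand inequality, for infinitely many $n$, is already sufficient.
\end{enumerate}
\end{thm}

For $w=0$, the last assertion says that (\ref{osc}) alone suffices. We do not rely on the proof in \cite{BG1}, which moves $T$ across a lower limit, a step that is not valid in general. On a finite set and for real-valued $w$, criterion (\ref{crit}) is the bounded orbit theorem of Gaubert and Gunawardena \cite{GG}.

Our main result removes the growth condition altogether for four classes of transfers. Recall that a lower semi-continuous cost $a:X\times X\to\R\cup\{+\infty\}$ defines an optimal transport $\T_a$. It is a linear transfer, with $Tf(x)=\sup\{f(y)-a(x,y);\,a(x,y)<+\infty\}$.

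\begin{defn}
\begin{enumerate}
\item A transfer $\T$ is {\it open} if, whenever $\T(\delta_x,\sigma)<+\infty$ and $\sigma_n\to\sigma$, there are $\mu_n\to\delta_x$ with $\limsup_n\T(\mu_n,\sigma_n)\leq\T(\delta_x,\sigma)$.
\item A cost $a$ is {\it open} if, whenever $a(x,y)<+\infty$ and $y_n\to y$, there are $x_n\to x$ with $\limsup_n a(x_n,y_n)\leq a(x,y)$.
\item A transfer $\T$ is {\it controllable} if for all $\mu,\nu\in\PX$ there is $n\geq1$ with $\T_n(\mu,\nu)<+\infty$.
\end{enumerate}
\end{defn}

\begin{thm}\label{main}
Let $\T$ be a backward linear transfer with $c<+\infty$.
\begin{enumerate}
\item If $\T$ is open, or if $\T=\T_a$ for an open cost $a$, then it has an upper semi-continuous weak KAM solution.
\item If $\T$ is controllable, and in particular if it is finite-valued, then it has a bounded weak KAM solution. Moreover, $\sup_n\|T^nf+nc\|_\infty<+\infty$ for every $f\in C(X)$.
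\item If $\T=\T_a$ for any lower semi-continuous cost $a$, then it has a generalized solution. This solution is real-valued if $a$ is finite-valued.
\item Suppose $Tf=Pf-A$, where $P$ is a Markov operator on $C(X)$ and $A\in C(X)$, and let $m$ be an ergodic Mather measure. Then $A$ is a uniform limit of potentials $A'\in C(X)$ for which $m$ is still a Mather measure and $f\mapsto Pf-A'$ has an upper semi-continuous weak KAM solution that is finite $m$-almost everywhere.
\end{enumerate}
\end{thm}

Thus the continuity of $\T$ can be replaced either by continuity in the target measure alone, which gives an upper semi-continuous solution, or by mere finiteness, which gives a bounded one. In cases (1), (3) and (4), the oscillation may tend to infinity. For optimal transports, Proposition \ref{ray} below also decides exactly when there is a solution that is bounded above.

One would like to have a solution for every transfer with $c<+\infty$. This is false, and the next theorem shows in what sense the results above are sharp.

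\begin{thm}\label{sharp}
\begin{enumerate}
\item There are operators $Tf=f\circ\phi-A$, with $\phi$ and $A$ continuous, that have no weak KAM solution and for which $K(n)$ tends to infinity as slowly as we wish.
\item There is a Kantorovich operator $T:C(X)\to C(X)$ with $c=0$ that has no generalized solution.
\item A cost $a$ on $X$ is open if and only if the following holds. For every compact metric space $Z$ and every open cost $b$ on $X\times Z$, the transport with cost
\[
\big((x,z),(x',z')\big)\mapsto\min_{y\in X}\big\{a(x,y)+b\big((y,z),(x',z')\big)\big\}
\]
has a weak KAM solution whenever its Ma\~n\'e constant is finite.
\item There is a countable compact space $X$ for which the set of Kantorovich operators $C(X)\to C(X)$ having a weak KAM solution is not in the $\sigma$-algebra generated by the evaluations $T\mapsto Tf(x)$.
\end{enumerate}
\end{thm}

By the last assertion, no condition such as (\ref{osc}), obtained from the values of $T$ by countably many operations, can be both necessary and sufficient.

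Our results concern eigenfunctions, and we do not construct effective transfers. We also leave one natural question open: does the density statement in Theorem \ref{main}(4), without the assertions on $m$, hold for every transfer?

Section 2 collects the semi-continuity properties of $T$. In Section 3 we solve an obstacle problem, and deduce Theorem \ref{general} and the controllable case. Sections 4, 5 and 6 treat open transfers, optimal transports and Markov operators respectively. Section 7 contains the proof of Theorem \ref{sharp}.

\section{Kantorovich operators on semi-continuous functions}

The facts in this section are essentially in \cite{BG1,BG2}. We prove them in the form we need, since our functions may take the value $-\infty$. The operator $T$ is monotone, commutes with the addition of constants, and is convex on $C(X)$. For a sequence of functions that is uniformly bounded above, set
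\[
\ls f_n(x)=\sup\{\limsup_nf_n(x_n);\,x_n\to x\}=\inf_N\big(\sup_{n\geq N}f_n\big)^*(x).
\]

\begin{lem}\label{usc}
Let $(f_n)$ be Borel and uniformly bounded above, and let $f=\ls f_n$.
\begin{enumerate}
\item If $\nu_n\to\nu$, then $\limsup_n\int f_n\,d\nu_n\leq\int f\,d\nu$.
\item We have $\ls Tf_n\leq Tf$.
\end{enumerate}
\end{lem}

\begin{proof}
The functions $g_N=(\sup_{n\geq N}f_n)^*$ are upper semi-continuous, so $\limsup_n\int f_n\,d\nu_n\leq\int g_N\,d\nu$. Since $g_N\downarrow f$, this gives 1). For 2), let $x_n\to x$ and choose measures $\sigma_n$ that are almost optimal for $Tf_n(x_n)$. Pass to a subsequence that realizes the upper limit and along which $\sigma_n$ converges.  Then use 1) and the lower semi-continuity of $\T$.
\end{proof}

In particular $(Tf)^*\leq T(f^*)$, the operator $T$ maps $USC(X)$ into itself, and $f_n\downarrow f$ in $USC(X)$ implies $Tf_n\downarrow Tf$. The same compactness argument extends (\ref{dual}) to $f\in USC(X)$. Each $\T_n$ is convex and lower semi-continuous, and by induction
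\begin{equation}\label{dualn}
\int_XT^nf\,d\mu=\sup_\nu\Big\{\int_Xf\,d\nu-\T_n(\mu,\nu)\Big\}\quad\hbox{for $f\in USC(X)$.}
\end{equation}

Subtracting a constant from $\T$, {\it we assume that $c=0$ until the end of Section 6}. Every Mather measure $m$ then satisfies
\begin{equation}\label{mather}
\int_XTf\,dm\geq\int_Xf\,dm\quad\hbox{for $f\in USC(X)$.}
\end{equation}

\begin{lem}\label{super}
For every $\eps>0$, there is $w\in C(X)$ with $Tw\leq w+\eps$.
\end{lem}

\begin{proof}
By Legendre duality, $\sup_{f\in C(X)}\int(f-Tf)\,d\mu=\T(\mu,\mu)\geq0$ for each $\mu$. As $f-Tf$ is lower semi-continuous, there are $f,g\in C(X)$, depending on $\mu$, with $g\leq f-Tf$ and $\int g\,d\mu>-\eps$. By compactness, finitely many such pairs $(f_i,g_i)$ give $\max_i\int g_i\,d\mu>-\eps$ for all $\mu$. The minimax theorem provides a convex combination with $\sum t_ig_i>-\eps$ on $X$. Since $T$ is convex, $w=\sum t_if_i$ is as required.
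\end{proof}

It follows that $0\geq\inf_\mu\T_n(\mu,\mu)\geq\inf_X(w-T^nw)\geq-n\eps$ for every $\eps$. Hence
\begin{equation}\label{Kn}
\inf_\mu\T_n(\mu,\mu)=0\quad\hbox{and}\quad K(n)=-\inf_{\mu,\nu}\T_n(\mu,\nu)=\max_XT^n0.
\end{equation}
The lemma also gives $0\leq K(n)\leq 2\|w\|_\infty+n\eps$, so that $K(n)=o(n)$. Without the normalization, this says that $c=\lim_n\frac1n\inf\T_n$.

\section{An obstacle problem for general transfers}

\subsection{Approximate weak KAM solutions}

The following is a nonlinear form of the maximal ergodic lemma; compare with Peres \cite{Pe} for point transformations.

\begin{lem}\label{obstacle}
For $w\in USC(X)$, there is a largest $v_w\in USC(X)$ such that $v_w\leq w$ and $v_w\leq Tv_w$. It satisfies
\[
v_w=\min(w,Tv_w).
\]
If $w$ is bounded on the support of a Mather measure, then $v_w$ is proper.
\end{lem}

\begin{proof}
Set $v_0=w$ and $v_{n+1}=\min(w,Tv_n)$. This sequence decreases in $USC(X)$, and its limit $v_w$ satisfies the stated equation. By induction, any $g\leq\min(w,Tg)$ lies below every $v_n$, hence below $v_w$.

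Let $Z$ be the support of a Mather measure $m$. The map $w\mapsto v_w$ is monotone and commutes with constants. It is therefore enough to prove properness when $w=0$ on $Z$ and $w=-\infty$ elsewhere.

If none of the compact sets $\{v_n=0\}$ is empty, then they have a common point, and $v_w$ vanishes there. Otherwise $v_N<0$ on $X$ for some $N$. For $n\geq N$ we then have $v_{n+1}=Tv_n$ on $Z$, so $\int v_{n+1}\,dm\geq\int v_n\,dm$ by (\ref{mather}). On the other hand, with $M=K(1)\geq0$ we have $Tv_n\leq M$, and thus $v_{n+1}\geq Tv_n-M$ on $Z$ for all $n$. Using (\ref{mather}) again,
\[
\int_Xv_w\,dm\geq\int_Xv_N\,dm\geq-NM>-\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(1)]
Take $w$ from Lemma \ref{super} and let $u=v_w$. Then $u$ is proper and $u\leq Tu$. Where $u<w$, we have $Tu=u$. Where $u=w$, we have $Tu\leq Tw\leq u+\eps$.
\end{proof}

\subsection{A characterization of regular solvability}

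When functions take the value $-\infty$, the operator $T$ need not commute with increasing limits. The maximality of $v_w$ is what allows us to pass to the limit below.

\begin{proof}[Proof of Theorem \ref{general}(2)]
Let $u$ be a regular solution and $w=u^*$. From $u\leq w\leq u+C$ we get $u\leq T^nw\leq u+C$, and (\ref{crit}) follows.

Conversely, $v:=v_w$ is proper under either hypothesis. If $w$ is bounded on the support of a Mather measure, this is Lemma \ref{obstacle}. If (\ref{crit}) holds, then $g=\ls T^nw$ lies between $w-C$ and $w+C$, and $g\leq Tg$ by Lemma \ref{usc}. Hence $v\geq g-C\geq w-2C$.

The sequence $T^nv$ increases, and $T^nv\leq T^nw\leq w+C$ for infinitely many $n$. Its limit $u$ therefore satisfies $v\leq u\leq w+C$. Since $T^{n+1}v\leq Tu$, we have $u\leq Tu$, and so
\[
u^*\leq(Tu)^*\leq T(u^*)\quad\hbox{and}\quad u^*\leq w+C.
\]
By maximality of $v$, it follows that $u^*-C\leq v$. We have shown that
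\[
v\leq T^nv\leq u\leq u^*\leq v+C.
\]
In particular, $v$ is integrable for every $\sigma$ that is admissible for $u$. The monotone convergence theorem now gives $Tu=\lim_nT^{n+1}v=u$. Moreover $u^*\leq u+C$.
\end{proof}

\subsection{Controllable transfers}

We now show that controllability forces the oscillation to be bounded. The argument combines convexity with Baire's theorem, as in Robinson's open mapping theorem \cite{Rob}.

\begin{proof}[Proof of Theorem \ref{main}(2)]
The closed sets $\{\T_k\leq M\}$, with $k,M\in\N$, cover $\PX\times\PX$. One of them has an interior point $(\mu_0,\nu_0)$, and we fix the corresponding $k$ and $M$. There is then $t\in(0,1)$ such that, for all $\alpha,\beta\in\PX$, the measures
\[
\mu=(1-t)\mu_0+t\beta\quad\hbox{and}\quad\nu=(1-t)\nu_0+t\alpha
\]
satisfy $\T_k(\mu,\nu)\leq M$.

One can go from $\nu_0$ to a Mather measure, stay there at no cost, and then go to $\mu_0$. Hence $\T_n(\nu_0,\mu_0)\leq C_0$ for some $C_0$ and all large $n$. For such $n$, (\ref{Kn}) and convexity give
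\[
0\leq\T_{n+k}(\nu,\nu)\leq\T_n(\nu,\mu)+\T_k(\mu,\nu)\leq(1-t)C_0+t\,\T_n(\alpha,\beta)+M.
\]
As $\alpha$ and $\beta$ are arbitrary, $K(n)$ is bounded. The preceding proof, with $w=0$, yields a weak KAM solution $u=\lim_nT^nv$.

Pick $x_0$ with $v(x_0)>-\infty$. Given any $\rho\in\PX$, choose $n$ with $\T_n(\rho,\delta_{x_0})<+\infty$. By (\ref{dualn}),
\[
\int_Xu\,d\rho\geq\int_XT^nv\,d\rho\geq v(x_0)-\T_n(\rho,\delta_{x_0})>-\infty.
\]
If there were points with $u(x_j)\leq-2^j$, this would fail for $\rho=\sum_{j\geq1}2^{-j}\delta_{x_j}$. Thus $u$ is bounded, and $\|T^nf-u\|_\infty\leq\|f-u\|_\infty$ for every $f\in C(X)$.
\end{proof}

\section{Weak KAM solutions for open transfers}

A sequence $(u_n)$ in $USC(X)$ {\it hypo-converges} to $u$ if $\ls u_n=u$ and every $y\in X$ is the limit of points $y_n$ with $u_n(y_n)\to u(y)$. This means that $-u_n$ $\Gamma$-converges to $-u$. Every sequence that is uniformly bounded above has a hypo-convergent subsequence, and the maxima converge along it \cite[Chapters 7 and 8]{DM}.

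Openness lets this compactness take the place of the Arzel\`a--Ascoli theorem. For deterministic problems, the use of such one-sided limits goes back to Barron--Jensen \cite{BJ} and to idempotent analysis \cite{KM}.

\begin{lem}\label{recovery}
Suppose $u_n$ hypo-converges to $u$, and let $\sigma\in\PX$ satisfy $\int u\,d\sigma>-\infty$. Then there are $\sigma_n\to\sigma$ with $\liminf_n\int u_n\,d\sigma_n\geq\int u\,d\sigma$.
\end{lem}

\begin{proof}
Partition $X$ into finitely many Borel sets of diameter at most $1/k$. Move the mass of each set to one of its points where $u$ is at least its average over that set. This gives finitely supported measures $\sigma^k\to\sigma$ with $\int u\,d\sigma^k\geq\int u\,d\sigma$.

Now replace each atom $y$ of $\sigma^k$ by points $y_n\to y$ with $u_n(y_n)\to u(y)$. We obtain $\sigma^k_n\to\sigma^k$ with $\int u_n\,d\sigma_n^k\to\int u\,d\sigma^k$. It remains to take $\sigma_n=\sigma_n^{k(n)}$, with $k(n)\to\infty$ slowly enough.
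\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Theorem \ref{general}(1), there are $u_n\in USC(X)$ with
\[
\max_Xu_n=0\quad\hbox{and}\quad u_n\leq Tu_n\leq u_n+\tfrac1n.
\]
After extraction, $u_n$ hypo-converges to some $u\in USC(X)$ with $\max u=0$. Then $\ls Tu_n=u$, and Lemma \ref{usc}(2) gives $u\leq Tu$.

Suppose that $\T$ is open. Fix $x$, and let $\sigma$ be admissible for $u$ at $x$. Take $\sigma_n$ from Lemma \ref{recovery}, and then $\mu_n\to\delta_x$ from the definition of openness. By Lemma \ref{usc}(1) and (\ref{dualn}),
\begin{align*}
u(x)&\geq\limsup_n\int_XTu_n\,d\mu_n\\
&\geq\liminf_n\Big\{\int_Xu_n\,d\sigma_n-\T(\mu_n,\sigma_n)\Big\}\geq\int_Xu\,d\sigma-\T(\delta_x,\sigma).
\end{align*}
Hence $u\geq Tu$.

Suppose instead that $\T=\T_a$ with $a$ open, and let $a(x,y)<+\infty$. Choose $y_n\to y$ with $u_n(y_n)\to u(y)$, and then $x_n\to x$ as in the definition. We get
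\[
u(x)\geq\limsup_nTu_n(x_n)\geq\liminf_n\{u_n(y_n)-a(x_n,y_n)\}\geq u(y)-a(x,y),
\]
and again $u\geq Tu$.
\end{proof}

\begin{exa}[Continuity in the target]
If each $\T(\delta_x,\cdot)$ is finite and continuous, then $\T$ is open, with $\mu_n=\delta_x$. The solution is real-valued, since $u(x)\geq u(y)-\T(\delta_x,\delta_y)$ for all $y$. If $\T$ is jointly continuous, then $u=Tu$ is continuous, as in \cite[Theorem 1.7]{BG1}.
\end{exa}

\begin{exa}[Martingale transports]
Let $X\subset\R^d$ be convex and let $a$ be finite and continuous. Set $\T(\delta_x,\sigma)=\int a(x,y)\,d\sigma(y)$ if $\sigma$ has barycenter $x$, and $+\infty$ otherwise. This transfer is open: take for $\mu_n$ the Dirac mass at the barycenter of $\sigma_n$.
\end{exa}

\begin{exa}[Open maps]
If $\phi$ is a continuous open map and $A\in C(X)$, then $Tf=f\circ\phi-A$ comes from an open cost. For instance, let $\phi$ be the one-sided shift on sequences $(x_k)_{k\geq0}$ of signs, and set
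\[
A(x)=\sum_{k\geq0}(r_{k-1}-r_k)x_k,\quad\hbox{where $r_{-1}=0$ and $r_k=\tfrac1{k+1}$.}
\]
Then $\max T^n0=2\sum_{k<n}r_k$. Thus $c=0$ and $K(n)\to+\infty$, so (\ref{osc}) fails. The function $u(x)=\sum_kr_k(x_k-1)$ is an upper semi-continuous solution, finite on a dense set.
\end{exa}

\section{Optimal transports with lower semi-continuous costs}

Let $\T=\T_a$, still with $c=0$. The cost of a path $(x_0,\dots,x_k)$ is $\sum_{i<k}a(x_i,x_{i+1})$. For $k\geq0$, let $a_k(x,y)$ be the least cost of a path of length $k$ from $x$ to $y$. Each $a_k$ is lower semi-continuous.

Consider an infinite path $(y_n)_{n\geq0}$ whose initial segments $(y_0,\dots,y_n)$ have finite costs $S_n$. Its {\it Busemann function} is
\begin{equation}\label{buse}
u(x)=\sup_{n,k\geq0}\{S_n-a_k(x,y_n)\}.
\end{equation}
This is Rockafellar's construction \cite{Roc}, in the form used for the max-plus Martin boundary \cite{AGW}. To see that $Tu=u$, let $v_n$ be equal to $S_n$ at $y_n$ and to $-\infty$ elsewhere. Then $u=\sup_{n,k}T^kv_n$, the operator $T$ commutes with suprema, and $v_n\leq Tv_{n+1}$. Note also that $u(y_0)\geq0$, and that $u$ is a countable supremum of functions in $USC(X)$.

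\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $m$ be a Mather measure, and let $\pi$ be an optimal plan from $m$ to itself, so that $\int a\,d\pi=0$. Let $(Y_n)$ be the stationary Markov chain for which $(Y_0,Y_1)$ has law $\pi$. We claim that almost surely
\begin{equation}\label{geodesic}
a_k(Y_0,Y_j)\geq S_j\quad\hbox{for all $j,k\geq0$.}
\end{equation}
For $j=0$, this holds because $a_k(x,x)\geq0$ by (\ref{Kn}). Suppose that for some $j\geq1$, $k\geq0$ and $\delta>0$, the event $\{a_k(Y_0,Y_j)\leq S_j-\delta\}$ has probability $p>0$.

Cut $(Y_0,\dots,Y_{Nj})$ into $N$ blocks of length $j$. Whenever the shifted event occurs in a block, replace that block by an optimal path of length $k$ with the same endpoints. The resulting path has length at most $N(j+k)$, and its expected cost is at most $-N\delta p$. On the other hand, Lemma \ref{super} gives $a(x,y)\geq w(y)-w(x)-\eps$. So this path costs at least $-2\|w\|_\infty-\eps N(j+k)$. Choosing $\eps<\delta p/(j+k)$ and $N$ large gives a contradiction, which proves (\ref{geodesic}).

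For a sample path $(y_n)$ that has finite costs and satisfies (\ref{geodesic}), the function (\ref{buse}) vanishes at $y_0$. It is therefore a generalized solution. If $a$ is finite-valued, then $u=Tu$ gives $-a(x,y_0)\leq u(x)\leq a(y_0,x)$.
\end{proof}

Call $(y_n)$ a {\it ray} if there is a constant $C$ such that, for every $n$, each path ending at $y_n$ costs at least $S_n-C$, whatever its origin and its length.

\begin{prop}\label{ray}
The transport $\T_a$ has a weak KAM solution if and only if it has a ray.
\end{prop}

\begin{proof}
The Busemann function of a ray is bounded above by $C$, so it is a weak KAM solution. Conversely, let $u$ be a weak KAM solution, normalized so that $u(y_0)=0$ at some point $y_0$. Choose inductively $y_{n+1}$ with
\[
u(y_n)\leq u(y_{n+1})-a(y_n,y_{n+1})+2^{-n}.
\]
Then $S_n\leq u(y_n)+2$. Any path from a point $x$ to $y_n$ costs at least $u(y_n)-u(x)\geq S_n-2-\sup u$.
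\end{proof}

\section{Markov operators with a potential}

Let $Tf=Pf-A$. The transfer $\T(\mu,\nu)$ equals $\int A\,d\mu$ if $\nu=P^*\mu$, and $+\infty$ otherwise. Its Mather measures are the $P$-invariant measures that minimize $\int A\,d\mu$. Fix an ergodic one, $m$.

We use the filling scheme of Chacon and Ornstein \cite{CO}. For point transformations, continuous functions that are only measurable coboundaries were studied by Quas \cite{Q}. The point here is to obtain a semi-continuous solution that satisfies the equation everywhere.

\begin{lem}\label{filling}
Let $0<\delta<1$, and let $r\geq0$ be continuous with $\int r\,dm\leq\delta^2$. For every $\eta>0$, there are continuous functions $h\geq0$ and $0\leq b\leq\delta$ such that
\[
r':=r-b+Ph-h\geq0,\qquad\int_Xr'\,dm\leq\eta,\qquad m(h>0)\leq\delta.
\]
\end{lem}

\begin{proof}
Set $h_0=0$, $b_n=\min(\delta,r+Ph_n)$ and
\[
h_{n+1}=r+Ph_n-b_n=(r+Ph_n-\delta)^+.
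\]
The sequence $(h_n)$ increases, and $r-b_n+Ph_n-h_n=h_{n+1}-h_n\geq0$. Integrating this gives $\int b_n\,dm\leq\delta^2$. Since $b_n=\delta$ on $\{h_{n+1}>0\}$, the set $E=\bigcup_n\{h_n>0\}$ has measure at most $\delta<1$.

Moreover, $h_{n+1}-h_n\leq{\bf 1}_E\,P(h_n-h_{n-1})$. If $(Y_n)$ is the stationary chain associated with $P$ and $m$, it follows that
\[
\int_X(h_{n+1}-h_n)\,dm\leq\|h_1\|_\infty\,\mathbb{P}(Y_0,\dots,Y_{n-1}\in E).
\]
The right-hand side tends to $0$ by ergodicity. Take $h=h_n$ and $b=b_n$ with $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
Fix $\delta\in(0,1)$ and let $\delta_j=2^{-j}\delta$ for $j\geq1$. Set $A_1=A+\delta_1^2$. By Lemma \ref{super}, there is $w_1\in C(X)$ such that $r_1:=A_1+w_1-Pw_1\geq0$. Note that $\int r_1\,dm=\delta_1^2$.

Apply Lemma \ref{filling} repeatedly, with $\delta_j$ and $\eta=\delta_{j+1}^2$ at step $j$, and denote its output by $h_j$, $b_j$ and $r_{j+1}$. With $A_{j+1}=A_j-b_j$ and $w_{j+1}=w_j-h_j$, we have for all $j$
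\begin{equation}\label{rj}
Pw_j-A_j=w_j-r_j,\qquad r_j\geq0,\qquad\int_Xr_j\,dm\leq\delta_j^2.
\end{equation}
The $A_j$ converge uniformly to some $A'$ with $\|A'-A\|_\infty\leq2\delta$. For every invariant $\mu$ we have $\int A'\,d\mu=\lim_j\int r_j\,d\mu\geq0$, with equality for $\mu=m$. So the operator $T'f=Pf-A'$ has Ma\~n\'e constant $0$, and $m$ is a Mather measure for it.

The $w_j$ decrease to some $g\in USC(X)$. Since $\sum_jm(h_j>0)<+\infty$, the function $g$ is finite $m$-a.e. Also $r_j\to0$ $m$-a.e. Passing to the limit in (\ref{rj}), we find that $T'g\leq g$ everywhere, with equality $m$-a.e. Hence $(T')^ng$ decreases to a fixed point $u\in USC(X)$ of $T'$. As $m$ is invariant, $P$ preserves equality $m$-a.e., so $u=g$ $m$-a.e.
\end{proof}

Bounded solutions cannot be expected here. Such a solution forces all invariant measures to give $A'$ the same mean, and this fails on an open set of potentials as soon as $P$ has two invariant measures.

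\section{Transfers without weak KAM solutions}

We now prove the four parts of Theorem \ref{sharp}. Let $\Nb=\{1,2,\dots\}\cup\{\infty\}$ be the one-point compactification of the positive integers, with the convention $1/\infty=0$. Define a continuous map $\phi$ on $\Nb$ by
\[
\phi(k)=k-1\ \hbox{ for $2\leq k<\infty$},\qquad\phi(1)=\phi(\infty)=\infty.
\]

\subsection{Slowly growing oscillation}

Let $\alpha_k\downarrow0$ with $\sum\alpha_k=+\infty$. Set $\alpha_\infty=0$ and $Tf(k)=f(\phi(k))+\alpha_k$. The only invariant measure is $\delta_\infty$, so $c=0$. The oscillation $K(n)=\alpha_1+\dots+\alpha_n$ can be made to diverge as slowly as we wish. Any solution satisfies $u(k)=u(\infty)+K(k)$, so it cannot be both proper and bounded above. This proves (1).

\subsection{An operator with no generalized solution}

Let $X=\Nb\cup\{q\}$, where $q$ is an isolated point. Let $\sigma$ be a probability measure on the positive integers with infinite mean. Set $Tf(q)=f(q)-1$ and, for $k\in\Nb$,
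\[
Tf(k)=\max\Big\{f(\phi(k)),\ 1+\Big(1-\frac1k\Big)\int f\,d\sigma+\frac1kf(q)\Big\}.
\]
This is a Kantorovich operator that maps $C(X)$ into itself. The admissible moves from $k$ are the mixtures of two options, with costs $0$ and $-1$.

We first check that $c=0$. By \cite[Theorem 1.2]{BG1}, $\T(\mu,\mu)$ is the least cost of a choice of such mixtures that leaves $\mu$ invariant. Since $q$ is absorbing, no mass can flow into it, so the second option is not used at any finite $k$. Let $r$ be the mass that uses it at $\infty$. Invariance gives $\mu(k)=\mu(k+1)+r\sigma(k)$, that is, $\mu(k)=r\sigma([k,\infty))$. This is summable only if $r=0$. Hence $\T(\mu,\mu)\geq0$, with equality for $\mu=\delta_\infty$.

Suppose now that $Tu=u$. Then $u(q)=u(q)-1$, so $u(q)=\pm\infty$.

If $u(q)=+\infty$, then $u(1)=+\infty$. It follows that $u(k)=+\infty$ for every finite $k$, and then that $u(\infty)=+\infty$.

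If $u(q)=-\infty$, then only the first option is admissible at finite $k$, so $u$ is constant on $\Nb$. The second option at $\infty$ then gives $u(\infty)\geq u(\infty)+1$, so this constant is not finite.

In both cases $u$ is nowhere finite, which proves (2).

\subsection{The necessity of openness}

If $a$ and $b$ are open, then so is the cost in (3). Indeed, one lifts a convergent sequence of targets first through $b$ and then through $a$. Theorem \ref{main}(1) then provides a solution.

Suppose that $a$ is not open. After extracting a subsequence, we find a point $x_0$, a sequence $y_n\to y_\infty$ with $a(x_0,y_\infty)<+\infty$, and numbers $r,\theta>0$ such that
\[
a(x,y_n)\geq a(x_0,y_\infty)+2\theta\quad\hbox{whenever $d(x,x_0)<r$ and $n<\infty$.}
\]
For $n\in\Nb$, set $\gamma_n=\min_x\{a(x,y_n)+L\,d(x,x_0)\}$. If $L$ is large, then $\gamma_n\geq\gamma_\infty+2\theta$ for all finite $n$. Let $\bar x$ be a minimizer for $\gamma_\infty$.

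Take $Z=\Nb\times\Nb$. With the convention $\infty\cdot0=0$, define
\[
b\big((y,k,n),(x',k',n')\big)=L\,d(x',x_0)-\frac\theta k+n\,\Big|\frac1{k'}-\frac1{\phi(k)}\Big|
\]
if $y=y_n$ and $n\leq n'$, and $b=+\infty$ otherwise. This cost is lower semi-continuous.

It is also open. To see this, consider a move of finite cost and a sequence of targets $(x'_j,k'_j,n'_j)\to(x',k',n')$. If $n$ is finite, keep the same source. If $n=\infty$, then $n'=\infty$ and $k'=\phi(k)$. We then use the sources $(y_{n_j},k,n_j)$, where the $n_j\leq n_j'$ are finite and tend to infinity so slowly that $n_j|1/k'_j-1/k'|\to0$.

Now consider a path for the composite cost in (3). Up to two boundary terms, a step from $(x,k,n)$ contributes at least $\gamma_n-\theta/k$. This is at least $\gamma_\infty+\theta$ as long as $n$ is finite. Once $n=\infty$, it stays so and $k$ follows $\phi$. Thus a path of length $\ell$ costs at least $\ell\gamma_\infty-O(1+\log\ell)$. Since the loop at $(\bar x,\infty,\infty)$ costs $\gamma_\infty$, the Ma\~n\'e constant is $\gamma_\infty$. We subtract it from the cost and show that there is no ray.

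Along an infinite path where $n$ stays finite, we have $S_\ell\to+\infty$. Comparison with paths of length zero shows that it is not a ray. Any other infinite path reaches a point $(x,\infty,\infty)$. This point is also the end of the path
\[
(\bar x,k,\infty),\ (\bar x,k-1,\infty),\ \dots,\ (\bar x,1,\infty),\ (x,\infty,\infty),
\]
whose cost $-\theta\sum_{i\leq k}1/i+O(1)$ tends to $-\infty$ with $k$. So there is no ray, and Proposition \ref{ray} gives (3).

\subsection{Solvability is not a Borel property}

Let $W$ be the set of finite sequences of integers. Let $X=W\cup\Nb$, where all points but $\infty$ are isolated and the neighborhoods of $\infty$ are cofinite. Given a tree $S\subset W$, allow the following moves:
\begin{itemize}
\item from $k\in\Nb$ to $\phi(k)$, at cost $-1/k$;
\item from $s\in W$ to $\infty$, and to each child of $s$ that belongs to $S$, at cost $0$.
\end{itemize}
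This defines a lower semi-continuous cost with $c=0$. Its operator $T_S$ preserves $C(X)$, because the children of $s$ tend uniformly to $\infty$ as $s\to\infty$. Each $T_Sf(x)$ is a Borel function of $S$.

An infinite path that meets $\Nb$ reaches $\infty$. It is not a ray, since paths ending at $\infty$ have costs that are unbounded below. An infinite path that stays in $W$ is a ray, since all paths ending in $W$ with finite cost have cost $0$.

By Proposition \ref{ray}, $T_S$ has a weak KAM solution if and only if $S$ has an infinite branch. The set of such trees is not Borel \cite[Theorem 27.1]{Ke}. This proves (4) and completes the proof of Theorem \ref{sharp}.\hfill$\Box$

\end{document}
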